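\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bt}{{\bf t}}
\newcommand{\cP}{\mathcal P}
\newcommand{\mon}{\mathsf m}

\title{Which Macdonald and Jack hypergeometric functions\\
are tau functions of the Kadomtsev--Petviashvili hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orlov and Scherbin showed that hypergeometric series in Schur functions are KP tau-functions. We determine how far this extends to Macdonald polynomials with parameters $(q,q^\theta)$, for all $0<q\le1$, all $\theta>0$ and all non-terminating rational weights. For $\theta\ne1$ the series in two sets of times is a KP tau-function, in rescaled times, exactly for the constant multiples of $1$ and of two one-parameter families of weights. For every other weight it satisfies no algebraic partial differential equation in the first set of times, of any order or degree.
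\end{abstract}

\section{Introduction}

Hypergeometric series in symmetric functions occur in multivariate statistics, in matrix integrals and in the enumeration of branched coverings. Orlov and Scherbin \cite{OS} (see also \cite{KMMM}) proved that the series
\[
\sum_\lambda s_\lambda(\bt)s_\lambda(\beta)\prod_{(i,j)\in\lambda}r(j-i)
\]
is a tau-function of the Kadomtsev--Petviashvili (KP) and Toda lattice hierarchies. Rational weights $r$ give the hypergeometric functions of complex matrix argument and their $q$-analogues.

The same series can be formed from Macdonald polynomials with parameters $(q,q^\theta)$, or from Jack polynomials \cite{MacH,Kan}. The Schur case is $\theta=1$. Real and quaternionic matrix arguments correspond to $q=1$ and $\theta=\frac12,2$. Linear equations for such series are known in great generality \cite{CD,BBD,Ch}, but nonlinear ones are known only in special cases. Real and quaternionic one-matrix integrals are Pfaffian tau-functions \cite{AvM,vdL}. So is one more zonal series, with $\beta$ fixed at a special value \cite{BCD}. Sinclair \cite{Si} gives bilinear identities between ensembles of neighbouring sizes when the Dyson index is a square. Bourgine and Garbali \cite{BG} deform the Toda hierarchy, but their equations relate a whole set of different functions. Chapuy and Do{\l}\c{e}ga \cite{CD} raised the question of how much integrability survives for general $\theta$, and in \cite{BCD} it is said not to be expected for general weights.

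In this paper we settle the question for differential equations in $\bt$, for all $q$ and $\theta$ and for each individual rational weight. Besides the Schur case and the constant weights, exactly two families of weights give KP tau-functions. In all other cases the series and its partial derivatives in $\bt$ are algebraically independent over $\C(\bt,\beta)$. This excludes the KP and Toda hierarchies, and also every deformation of them that imposes at least one algebraic differential equation in $\bt$ on the tau-function.

The positive part is short. It comes from applying Macdonald's operator to the Cauchy kernel, as was done by Kirillov and Noumi \cite{KN} and Warnaar \cite{War}. The main work is the negative part. It tests a hypothetical equation on expressions of multi-soliton form, in the spirit of Hirota's direct method, and uses explicit formulas from \cite{NSh,NSa}.

\section{Notations}

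Throughout, $0<q\le1$ and $\theta>0$. We put
\[
[c]=\frac{1-q^c}{1-q},\qquad [c]_k=[c][c+1]\cdots[c+k-1],\qquad
(w;q)_a=\frac{(w;q)_\infty}{(q^aw;q)_\infty}.
\]
For $q=1$ we read $[c]=c$, $(w;q)_a=(1-w)^a$ and $\Gamma_q=\Gamma$. A function of an additive variable $c$ is called polynomial or rational if it is so in $[c]$. For $q<1$ additive variables are taken modulo $2\pi i/\log q$. We shall use the series
\begin{gather*}
\phi(w)=(w;q)_\theta,\qquad \tilde\phi(w)=\phi(q^{1-\theta}w),\\
\chi_m(w)=\frac{\tilde\phi(w)}{(1-w)(q^{1-\theta}w;q)_m}
=\sum_{k\ge0}\frac{[m+1-\theta]_k}{[1]_k}w^k,\qquad \chi=\chi_0 .
\end{gather*}
They are not rational functions of $w$ unless $\theta\in\Z$.

Let $P_\lambda,Q_\lambda$ be the dual bases of Macdonald functions with parameters $(q,q^\theta)$ \cite[Ch.~VI]{Mac}. For $q=1$ they are Jack functions with parameter $1/\theta$. We write $Q_\lambda(x)$ and $P_\lambda(y)$ as polynomials in the times
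\[
t_k=\frac{[k\theta]}{[k]}\,\frac{p_k(x)}k,\qquad \beta_k=\frac{p_k(y)}k ,
\]
where $p(y)=(p_1(y),p_2(y),\dots)$ are the power sums. Put $\xi(\bt,z)=\sum t_kz^k$ and $e^{\xi(\bt,z)}=\sum h_n(\bt)z^n$. If $\mon_\nu$ denotes the monomial symmetric function, the Cauchy identity reads
\begin{equation}\label{cauchy}
\sum_\lambda Q_\lambda(\bt)P_\lambda(y)=\prod_ie^{\xi(\bt,y_i)}=\sum_\nu h_\nu(\bt)\mon_\nu(y).
\end{equation}
The \emph{content} of the box $(i,j)$ is $j-1-\theta(i-1)$. A \emph{weight} is a rational function $r(c)$ which is finite and nonzero at all contents. Our object is the formal series
\begin{equation}\label{tau}
\tau_r(\bt,\beta)=\sum_\lambda r_\lambda Q_\lambda(\bt)P_\lambda(\beta),\qquad
r_\lambda=\prod_{(i,j)\in\lambda}r\bigl(j-1-\theta(i-1)\bigr).
\end{equation}
A constant factor in $r$ only rescales the times. By \cite[VI (5.1)]{Mac}, the same is true of the \emph{duality}
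\begin{equation}\label{dual}
(q,\ \theta,\ r(c))\longmapsto(q^\theta,\ 1/\theta,\ r(-\theta c)).
\end{equation}
So for $\theta\ne1$ we can always arrange that $\theta\notin\Z$.

Now let $y=(y_1,\dots,y_N)$ and $\Delta=\prod_{i<j}(y_i-y_j)$. The Sekiguchi--Macdonald operators
\begin{equation}\label{D}
D(u)=\Delta^{-1}\det\Bigl(y_i^{N-j}\,[u+y_i\partial_{y_i}-\theta(j-1)]\Bigr)_{i,j=1}^N
\end{equation}
commute, and $D(u)P_\lambda=\prod_i[u+\lambda_i-\theta(i-1)]P_\lambda$ \cite[VI.3--4]{Mac}. For $n\in\C^N$ they act triangularly on
\[
\mathcal M_n=y^n\,\C[[y_2/y_1,\dots,y_N/y_{N-1}]].
\]
We always put $s_i=n_i-\theta(i-1)$. We write $\gamma\ge0$ if $y^{-\gamma}=\prod_i(y_{i+1}/y_i)^{m_i}$ with integers $m_i\ge0$. The next lemma collects known facts. Part (a) is read off from the explicit eigenfunction in \cite[Section 3]{NSh}, with $q=1$ as a limit. Part (b) is in \cite[Section 5]{NSa}.

\begin{lemma}\label{known}
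(a) For generic $s$ the operators $D(u)$ have a joint eigenvector $\Psi_s=y^n\sum_{\gamma\ge0}\psi_\gamma(s)y^{-\gamma}$ with $\psi_0=1$ and eigenvalues $\prod_i[u+s_i]$. Each $\psi_\gamma$ is a linear combination of products of ratios $[s_j-s_i+a]/[s_j-s_i+b]$, $b\in\Z$, and is continuous in $q$. If $s_i-s_j\to+\infty$ for all $i<j$, then $y^{-n}\Psi_s\to\prod_{i<j}\phi(y_j/y_i)^{-1}$ coefficientwise. If all these differences tend to $-\infty$, the same holds with $\tilde\phi$.

(b) Let $q<1$. The coefficients of the series in $u$
\[
\sum_{\mu\in\Z_{\ge0}^N}u^{|\mu|}\prod_{i<j}\frac{q^{\mu_i}y_i-q^{\mu_j}y_j}{y_i-y_j}
\prod_{i,j}\frac{(q^\theta y_i/y_j;q)_{\mu_i}}{(qy_i/y_j;q)_{\mu_i}}\prod_iq^{\mu_iy_i\partial_{y_i}}
\]
lie in the algebra generated by the operators (\ref{D}). The eigenvalue of this series on $\Psi_s$ is $\prod_i\phi(uq^{s_i+\theta(N-1)})^{-1}$.
\end{lemma}

\section{Hypergeometric tau-functions for arbitrary $\theta$}

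\subsection{The classification}

By a \emph{differential equation} we mean a relation $\cP(\tau)=0$, where $\cP$ is a nonzero polynomial in $\tau$ and finitely many of its partial derivatives in $\bt$, with coefficients in $\C[\bt,\beta]$. The coefficients may depend in any way on $q$, $\theta$ and $r$.

\begin{theorem}
Let $0<q\le1$ and $\theta>0$, and let $r$ be a weight. The following are equivalent.
\begin{itemize}
\item[(i)] The series $\tau_r$ satisfies some differential equation.
\item[(ii)] After each $t_k$ is multiplied by a suitable nonzero constant, $\tau_r$ is a KP tau-function for all $\beta$.
\item[(iii)] Either $\theta=1$, or $r$ is a constant multiple of one of the functions
\begin{equation}\label{list}
1,\qquad \frac{[c+a+1]}{[c+a]},\qquad \frac{[c+a-\theta]}{[c+a]}\qquad(a\in\C).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Terminating series have to be set aside. If $r$ vanishes at the content of $(i,j)$, then (\ref{tau}) is killed by the adjoint of multiplication by $P_{(j^i)}$. This is a linear differential operator with constant coefficients.
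\end{remark}

\begin{remark}
If (iii) fails, the conclusion persists for numerical $\beta_k$ which are algebraically independent over the countable field $k_0$ generated by the coefficients of (\ref{tau}). Indeed, the coefficients of an equation of a given shape solve a linear system over $k_0[\beta]$.
\end{remark}

Clearly (ii) implies (i). Let us derive (ii) from (iii). The case $\theta=1$ is the theorem of \cite{OS}, and $r=1$ gives the exponential (\ref{cauchy}). Let $r=[c+a+1]/[c+a]$ and $y=(y_1,\dots,y_N)$. Then $\tau_r$ is proportional to $D(a)\prod_ie^{\xi(\bt,y_i)}$. With $t'_k=[k]t_k/[k\theta]$, formula (\ref{D}) gives
\[
D(a)\prod_ie^{\xi(\bt,y_i)}=\frac{\prod_ie^{\xi(\bt-\bt',y_i)}}{\Delta}\,
\det\bigl(\partial_{t'_1}^{N-j}f_i\bigr),\qquad
f_i=[a-\theta(N-1)+\theta y_i\partial_{y_i}]\,e^{\xi(\bt',y_i)}.
\]
Since $\partial_{t'_k}f_i=\partial_{t'_1}^kf_i$, the Wronskian is a KP tau-function in $\bt'$ \cite{Di}. The exponential of a linear form in front of it does not affect the Hirota equations. As $N$ is arbitrary, these equations hold for all $\beta$. The duality (\ref{dual}) exchanges the last two families in (\ref{list}), so (ii) follows for the third family as well.

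Sections \ref{sdiag}--\ref{send} prove that (i) implies (iii).

\subsection{Diagonal operators}\label{sdiag}

For a meromorphic function $W(c)$ and generic $s$, let $G_W$ be the operator on $\mathcal M_n$ which multiplies each $\Psi_{s-\gamma}$ by $\prod_iW(s_i-\gamma_i)$. In particular $G_{[c+u]}=D(u)$. Write $y^n=\sum_\gamma\psi^*_\gamma(s)\Psi_{s-\gamma}$. Then $G_Wy^n=y^nT(s;y)$, where
\begin{equation}\label{T}
T=\sum_{\gamma\ge0}T_\gamma(s)y^{-\gamma},\qquad
T_\gamma=\sum_{0\le\gamma'\le\gamma}\pi_{\gamma\gamma'}(s)\prod_iW(s_i-\gamma'_i),
\end{equation}
and $\pi_{\gamma\gamma'}=\psi^*_{\gamma'}(s)\psi_{\gamma-\gamma'}(s-\gamma')$ does not depend on $W$.

\begin{lemma}\label{poles}
The function $\pi_{\gamma\gamma'}$ has at most simple poles, on hyperplanes $s_i-s_j\in\Z$. They cancel in $T_\gamma$, so all poles of $T_\gamma$ lie on hyperplanes $s_i={\rm const}$. If $\theta\in\Z$ and $\zeta=s-\gamma'$, then $\pi_{\gamma\gamma'}$ has no pole on $\zeta_i-\zeta_{i+1}=k$ for $|k|\ge\theta$.
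\end{lemma}

\begin{proof}
We work in the finite-dimensional quotient of $\mathcal M_n$ spanned by the monomials between $y^n$ and $y^{n-\gamma}$. The entries of $D(u)$ are polynomial in $s$, and $\pi_{\gamma\gamma'}$ is an entry of the spectral projector belonging to $\zeta$. This projector is regular as long as the multiset $\{\zeta_l\}$ differs from the other multisets in the joint spectrum.

At a generic point of a hyperplane $H:\zeta_i-\zeta_j=k$, the only possible coincidence is with the vector $\zeta'$ in which $\zeta_i,\zeta_j$ are replaced by $\zeta_i-k,\zeta_j+k$. Here $k$ is a nonzero integer. The sum $\Pi$ of the two projectors is regular at such a point. For generic $u$ the difference $E-E'$ of the two eigenvalues of $D(u)$ vanishes on $H$ to first order. The projector belonging to $\zeta$ is
\[
(D(u)-E')\,\Pi/(E-E').
\]
So the two projectors have at most simple poles, with opposite residues. These cancel in $T_\gamma$, because $\prod W(\zeta_l)=\prod W(\zeta'_l)$ on $H$.

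Now let $\theta\in\Z$, $j=i+1$ and $|k|\ge\theta$. Exchanging $\zeta$ and $\zeta'$, we may assume $k\ge\theta$. Consider the points $\zeta_l=\lambda_l-\theta(l-1)$, where $\lambda$ is a partition with $\lambda_i-\lambda_{i+1}=k-\theta$ whose other consecutive differences are large. They are Zariski dense in $H$. At such a point the image of $\Pi$ contains two independent eigenvectors: $P_\lambda$, and the eigenvector whose leading monomial is the lower one, belonging to $\zeta'$. Hence $(D(u)-E')\Pi$ vanishes on $H$.
\end{proof}

Let $z_i$ denote the operator $y_ie^{\partial/\partial s_i}$, so that $G_W(f(y)y^n)=y^nf(z)T$. For $I\subset\{1,\dots,N\}$ put
\[
\Phi_I(z)=\prod_{i\in I}\Bigl(\prod_{j\notin I,\,j<i}\phi(z_i/y_j)\prod_{j\notin I,\,j>i}\tilde\phi(y_j/z_i)\Bigr).
\]

\begin{lemma}\label{spect}
Suppose that $W(c+1)/W(c)\to1$ as $c\to+\infty$. Fix generic $s_i$ for $i\in I$, and let $s_j=jL+O(1)$ for $j\notin I$. Then, coefficientwise as $L\to+\infty$,
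\[
\frac{T(s;y)}{\prod_{j\notin I}W(s_j)}\longrightarrow\frac{\Phi_I(z)}{\Phi_I(y)}\,T(s_I;y_I),
\]
where $T(s_I;y_I)$ is the series (\ref{T}) in $|I|$ variables.
\end{lemma}

\begin{proof}
By Lemma \ref{known}(a) each $\pi_{\gamma\gamma'}$ has a finite limit. So each coefficient of either side is, in the limit, a finite linear combination of products $\prod_{i\in I}W(s_i+k_i)$, with coefficients independent of $W$. By interpolation we may assume that $W$ is a product of factors $[c+u]$. It then suffices to find the limit of $y^{-n}D(u)y^n/\prod_{j\notin I}[u+s_j]$.

Let $\vartheta_i$ be the operator $y_i\partial_{y_i}$ acting on $\Delta$ only, and $\vartheta'_i$ the same operator acting on $f$ only. Then
\[
y^{-n}D(u)y^nf=\Delta^{-1}\prod_i[u-\theta(N-1)+n_i+\vartheta'_i+\theta\vartheta_i]\,\Delta f .
\]
In the limit the factors with $i\notin I$ disappear. In the other factors $\vartheta_i$ acts on the Vandermonde determinant of $y_I$ and on $\prod_{j\notin I}(y_i-y_j)$. We have
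\[
\frac{\phi(qw)}{\phi(w)}=\frac{1-q^\theta w}{1-w},\qquad
\frac{\tilde\phi(w/q)}{\tilde\phi(w)}=\frac{1-q^{-\theta}w}{1-w},
\]
and $\phi=\tilde\phi=(1-w)^\theta$ for $q=1$. So the action on $\prod_{j\notin I}(y_i-y_j)$ amounts to conjugating by $\Phi_I(y)$ and adding $\theta\,\#\{j\notin I:j>i\}$ to $n_i$. The limit is therefore the $|I|$-variable operator with spectral parameters $s_I$, conjugated by $\Phi_I(y)$.
\end{proof}

\subsection{From a differential equation to a functional identity}

Suppose that $\cP(\tau_r)=0$, and let $d\ge1$ be the degree of $\cP$ in $\tau$ and its derivatives. The part of degree $d$ can be written as
\[
\cP_d(\tau)=F(\partial_{\bt^1},\dots,\partial_{\bt^d};p(y))\;\tau(\bt^1)\cdots\tau(\bt^d)\big|_{\bt^1=\dots=\bt^d=\bt},
\]
where $F$ is a polynomial symmetric in its first $d$ vector arguments. The coefficients of $F$ are polynomials in $\bt$. We evaluate them at a point where $F\ne0$.

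Take $Nd$ variables $s_{ia}$, with $1\le i\le N$ and $1\le a\le d$, and put $z_{ia}=y_ie^{\partial/\partial s_{ia}}$. For $\sigma=(\sigma_1,\dots,\sigma_N)\in S_d^N$ let $s^{\sigma,j}=(s_{i,\sigma_i(j)})_{i=1}^N$, and define $z^{\sigma,j}$ likewise.

\begin{proposition}\label{key}
Let $W(c+1)=r(c)W(c)$. Then for every $N$
\begin{equation}\label{star}
\sum_{\sigma\in S_d^N}F\bigl(p(z^{\sigma,1}),\dots,p(z^{\sigma,d});p(y)\bigr)\prod_{j=1}^dT(s^{\sigma,j};y)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Specialize $\beta$ to $N$ variables $y$, and define $G$ by $GP_\lambda=r_\lambda P_\lambda$. For $\partial^\mu=\partial_{t_{\mu_1}}\partial_{t_{\mu_2}}\cdots$ formula (\ref{cauchy}) gives
\[
\partial^\mu\tau_r=\sum_\nu h_\nu(\bt)\,G(p_\mu\mon_\nu),
\]
where $\nu$ has at most $N$ parts. The $h_n$ are free generators of $\C[\bt]$, and the coefficients of $\cP$ involve only finitely many of them.

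Choose large distinct integers $n_{ia}$ such that all differences $n_{ia}-n_{i+1,b}$ are large. Extract from $\cP(\tau_r)$ the coefficient of $\prod h_{n_{ia}}$. Each factor $\partial^\mu\tau_r$ supplies at most $N$ of these $Nd$ generators. So only $\cP_d$ contributes, and we get a sum over the splittings of $\{n_{ia}\}$ into partitions $\nu^1,\dots,\nu^d$ with $N$ parts each.

Next extract the coefficient of $y^\eta\prod_{i,a}y_i^{n_{ia}}$, where $\eta$ is fixed before the differences are taken large. Every exponent in $G(p_\mu\mon_\nu)$ is dominated by $(\nu_1+|\mu|,\nu_2,\dots)$. Hence a splitting contributes only if, for each $i$, the first $i$ parts of all the $\nu^j$ together are exactly the numbers $n_{la}$ with $l\le i$. These are the splittings $\nu^j=(n_{i,\sigma_i(j)})_i$.

For such $\nu=\nu^j$, only monomials within a bounded distance of $y^\nu$ matter. On them $G(p_\mu\mon_\nu)/r_\nu$ agrees with $y^\nu\,p_\mu(z)T(s;y)/\prod_iW(s_i)$, because both are computed in a finite quotient of some $\mathcal M_n$ with simple spectrum. The factor $\prod_jr_{\nu^j}$ is nonzero and independent of $\sigma$.

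So the coefficient of $y^\eta$ in (\ref{star}), divided by $\prod W(s_{ia})$, vanishes at $s_{ia}=n_{ia}-\theta(i-1)$. This quotient is a rational function and these points are Zariski dense, so it vanishes identically.
\end{proof}

It remains to show that (\ref{star}) forces $F=0$ when (iii) fails. We call $r$ \emph{balanced} if it has finite nonzero limits as $c\to\pm\infty$. This property is preserved by (\ref{dual}).

\subsection{Unbalanced weights}\label{sunbal}

\begin{lemma}\label{sep}
Let $\theta\notin\Z$, and let $F^0\ne0$ be a polynomial symmetric in $d$ vector arguments. Regard the $z_{ia}$ as variables. Then for large $N$
\begin{equation}\label{any}
\sum_\sigma F^0\bigl(p(z^{\sigma,1}),\dots,p(z^{\sigma,d})\bigr)\Theta_\sigma\ne0,\qquad
\Theta_\sigma=\prod_j\prod_{i<i'}\phi\bigl(z^{\sigma,j}_{i'}/z^{\sigma,j}_i\bigr).
\end{equation}
The same holds with $\tilde\phi$ in place of $\phi$.
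\end{lemma}

\begin{proof}
Each term is nonzero for large $N$. It depends only on the unordered splitting of the variables into the sets $z^{\sigma,j}$. For two different splittings, $\Theta_\sigma/\Theta_{\sigma'}$ contains an uncancelled factor $\phi(z_{i'b}/z_{ia})$. Thus it has infinitely many zero divisors if $q<1$, and a branch divisor if $q=1$. In particular it is not rational.

Suppose that $\sum R_\sigma\Theta_\sigma=0$ is a shortest relation, with rational coefficients, between different splittings. Apply the substitution $z_{ia}\mapsto qz_{ia}$, or the operator $z_{ia}\partial_{z_{ia}}$ if $q=1$. This multiplies each term by a rational function, and by minimality all the multipliers are equal. So the ratio of any two terms, expanded as an iterated Laurent series, does not depend on any $z_{ia}$. Then $\Theta_\sigma/\Theta_{\sigma'}$ is rational, a contradiction.
\end{proof}

Let $r$ be unbalanced and $\theta\ne1$. By duality assume $\theta\notin\Z$. We let $L\to\infty$ in (\ref{star}) as follows, with $b_{ia}>0$ and $\omega_i>0$.
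\begin{itemize}
\item If $q<1$, then $r(c)\sim Cq^{\alpha c}$ with $\alpha\ne0$ as $c\to\pm\infty$, for one of the two signs. Put $s_{ia}=\pm\omega_iL+b_{ia}$, $\rho_i=r(\pm\omega_iL)$ and $u_{ia}=q^{\alpha b_{ia}}$.
\item If $q=1$, then $r(c)\sim Cc^\alpha$ with $\alpha\ne0$. Put $s_{ia}=b_{ia}L^{\omega_i}$, $\rho_i=r(L^{\omega_i})$ and $u_{ia}=b_{ia}^\alpha$.
\end{itemize}
Take the $\omega_i$ linearly independent over $\mathbb Q$, and order them so that $\rho_i/\rho_{i+1}\to0$. In both cases
\[
W(s_{ia}+k)/W(s_{ia})\sim(\rho_iu_{ia})^kq^{\alpha k(k-1)/2}.
\]
Divide (\ref{star}) by $\prod W(s_{ia})$ and substitute $y_i=Y_i/\rho_i$. A term of (\ref{T}) acquires the factor $\rho^{\gamma-\gamma'}$, which tends to zero unless $\gamma'=\gamma$. By Lemma \ref{known}(a), $\pi_{\gamma\gamma}=\psi^*_\gamma$ tends to the coefficient of $y^{-\gamma}$ in $\prod_{i<j}\phi(y_j/y_i)$, or in the same product with $\tilde\phi$. Among the monomials in $y$ coming from the last argument of $F$, exactly one dominates. Let $F^0\ne0$ be its coefficient, and divide by this monomial.

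If $\sum_kC_kz^k$ is the series (\ref{any}), the limit of (\ref{star}) is
\[
\sum_kC_k\prod_{i,a}(Y_iu_{ia})^{k_{ia}}q^{\alpha k_{ia}(k_{ia}-1)/2}=0 .
\]
Each monomial in $Y$ receives finitely many terms, and the $u_{ia}$ range over an open set. So all $C_k$ vanish, which contradicts Lemma \ref{sep}.

\subsection{Balanced weights: the kernel}

From now on, after a rescaling of the times,
\begin{equation}\label{W}
r(c)=\prod_l\frac{[c+a_l]}{[c+b_l]},\qquad W(c)=\prod_l\frac{\Gamma_q(c+a_l)}{\Gamma_q(c+b_l)} .
\end{equation}
A \emph{last pole} is a pole $c$ of $W$ such that $W$ is regular at $c+1,c+2,\dots$. Every class modulo $\Z$ that contains poles contains exactly one last pole.

Choose last poles $c_1,\dots,c_N$, of orders $e_1,\dots,e_N$. For a function $f(s_i)$ and a new variable $z_i$ put
\[
R_if=\sum_{k\in\Z}(y_i/z_i)^k\cdot\bigl(\text{coefficient of }\epsilon_i^{-e_i}\text{ in }f(c_i+k+\epsilon_i)\bigr).
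\]
The map $R_i$ turns the operator $y_ie^{\partial/\partial s_i}$ into multiplication by $z_i$, which justifies the notation. By Lemma \ref{poles} the maps $R_i$ can be applied to $T$ in any order. We put
\[
K=R_1\cdots R_NT,\qquad v_i=z_i/y_i,\qquad w_i=y_{i+1}/z_i .
\]
We use two kinds of choices, and attach to each a series $\ell(w)$.
\begin{itemize}
\item[(I)] Two different last poles alternate, or one multiple last pole is repeated. Then $\ell=1$.
\item[(II)] One simple last pole $c_0$ is repeated. Then
\[
W_0(c)=\frac{\Gamma_q(c-c_0)}{\Gamma_q(c-c_0+\theta)},\qquad U=\frac W{W_0},\qquad
\ell(w)=\sum_{k\ge0}\frac{[1-\theta]_k}{[1]_k}\,U(c_0+k)\,w^k .
\]
Here $U$ is regular at $c_0,c_0+1,\dots$, and $U(c_0)\ne0$.
\end{itemize}

\begin{lemma}\label{kernel}
(a) For any choice of last poles, $K\in\C[[v,w]]$ and its constant term is nonzero.

(b) In cases (I) and (II), $K|_{v=0}$ is proportional to $\prod_{i<N}\ell(w_i)$.

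(c) If $\theta\in\Z$, then $K\in\C[w][[v]]$.

(d) If in case (II) $U$ is a polynomial of degree $m$, then $K\in\prod_{i<N}\chi_m(w_i)\cdot\C[w][[v]]$.
\end{lemma}

\begin{proof}
Write $\gamma_i=m_i-m_{i-1}$ and $\gamma'_i=m'_i-m'_{i-1}$, where $0\le m'_i\le m_i$ and $m_0=m_N=0$. The Laurent coefficient of $T_\gamma$ at $s_i=c_i+k_i$ is the coefficient of $\prod w_i^{m_i}v_i^{f_i}$ in $K$, where $f_i=m_i-k_i$. In the term $\gamma'$ of (\ref{T}), the $i$-th factor $W$ is evaluated near $c_i+o_i$, where $o_i=m_i-m'_i+m'_{i-1}-f_i$. Thus
\begin{equation}\label{off}
o_i\ge-f_i,\qquad o_i+o_{i+1}\ge m_i-f_i-f_{i+1}.
\end{equation}
If $f_i<0$, every term is regular in $\epsilon_i$. The constant term of $K$ is the product of the leading coefficients of $W$ at the $c_i$. This proves (a).

For the next two steps, apply $R_i$ and $R_{i+1}$ first, keeping the other variables generic. Expand each term of (\ref{T}) in the region $|\epsilon_i|\ll|\epsilon_{i+1}|$. A term contributes nothing if it is regular in one of these two variables, or if its total pole order in them is less than $e_i+e_{i+1}$.

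Consider case (I) with $f=0$ and $m_i>0$. By (\ref{off}), one of the two factors $W$ is regular, and the other is regular or at its last pole. If $c_i\ne c_{i+1}$, then $\pi_{\gamma\gamma'}$ is regular. If $c_i=c_{i+1}$, the total pole order is at most $e_i+1<2e_i$. This proves (b) in case (I).

Let $\theta\in\Z$ and $m_i\ge f_i+f_{i+1}+\theta$. If $o_i$ and $o_{i+1}$ are both positive, the total pole order is at most one. Otherwise exactly one of them is positive and $|o_i-o_{i+1}|\ge\theta$. Then $\pi_{\gamma\gamma'}$ is regular by Lemma \ref{poles}, and so is one factor $W$. This proves (c).

In case (II), first let $U=1$ and $q<1$. Up to a constant, $G_{W_0}$ is the operator of Lemma \ref{known}(b) with $u=q^{-c_0-\theta(N-1)}$. Put $z_i=q^{\mu_i}y_i$ and use
\[
\frac{(q^\theta y_i/y_j;q)_{\mu_i}}{(qy_i/y_j;q)_{\mu_i}}
=\frac{\chi(q^\theta z_i/y_j)}{\chi(q^\theta y_i/y_j)}
=q^{(\theta-1)\mu_i}\frac{\chi(y_j/z_i)}{\chi(y_j/y_i)},
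\]
the first form for $j\le i$ and the second for $j>i$. For large ${\rm Re}\,s_i$ we find that $T$ is proportional to $\sum_\mu q^{\sum\mu_i(s_i-c_0)}K_0|_{v_i=q^{\mu_i}}$, where
\[
K_0=\prod_i\chi(q^\theta v_i)\prod_{i<j}
\frac{(1-z_j/z_i)\,\chi(y_j/z_i)\,\chi(q^\theta z_j/y_i)}{(1-y_j/y_i)\,\chi(y_j/y_i)\,\chi(q^\theta y_j/y_i)} .
\]
The coefficient of each $y^{-\gamma}$ in $K_0$ is a Laurent series in $v$ with finite principal part, convergent for $0<|v_i|\le1$. Summation over $\mu_i$ turns $v_i^{-k}$ into $(1-q^{s_i-c_0-k})^{-1}$, whose residue at $c_0+k$ does not depend on $k$. Hence $K$ is proportional to $K_0$. This remains true for $q=1$, since the coefficients of $K$ are contour integrals of the $T_\gamma$ and so are continuous in $q$. Apart from the factors $\chi(w_i)$, all factors of $K_0$ lie in $\C[w][[v]]$ and equal $1$ at $v=0$.

Now let $U$ be a product of $m$ factors $[c+u]$. Then $K$ is obtained from $K_0$ by applying $m$ operators $y^{-n}D(u)y^n$ at fixed $z$, where all $s_i=c_0$. Each of them has first order in every $y_i$, and its coefficients are series in the products $v_iw_i$. So it maps $\prod\chi_j(w_i)\,\C[w][[v]]$ into $\prod\chi_{j+1}(w_i)\,\C[w][[v]]$, which proves (d). At $v=0$ only the diagonal parts of these operators survive. They multiply $\prod w_i^{m_i}$ by $U(c_0)\prod_{i<N}U(c_0+m_i)$, which gives (b).

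For general $U$, (\ref{off}) shows that a given coefficient of $K|_{v=0}$ depends only on finite jets of $U$ at finitely many of the points $c_0,c_0+1,\dots$. So (b) follows by Hermite interpolation.
\end{proof}

\subsection{Balanced weights: the obstruction}

\begin{proposition}\label{chain}
Let $W$ be as in (\ref{W}), with last poles chosen as in (I) or (II). Suppose that one of the following holds.
\begin{itemize}
\item[(A)] The series $\ell/\tilde\phi$ is not rational.
\item[(B)] There is a polynomial $\delta(w)$ with $\delta(0)=1$ such that $K\prod_{i<N}\delta(w_i)/\tilde\phi(w_i)$ lies in $\C[w][[v]]$ for all $N$. Moreover, $\delta$ has a root $w_0>0$ which is not a root of the polynomial $\delta\ell/\tilde\phi$, and this root is multiple if $w_0=1$.
\end{itemize}
Then (\ref{star}) for all $N$ implies $F=0$.
\end{proposition}

\begin{proof}
Suppose that $F\ne0$. Let $g\le d$ be the least number for which the polynomial
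\[
F_g=F(\kappa^0+\kappa^1,\dots,\kappa^0+\kappa^g,\kappa^0,\dots,\kappa^0;\kappa^0)
\]
in the vectors $\kappa^0,\dots,\kappa^g$ is nonzero. Let $N_0$ exceed the degree of $F$ and every index $k$ such that $F$ involves $p_k$. In $\{1,\dots,N\}$ take $g$ disjoint, non-adjacent intervals $J_1,\dots,J_g$ of $N_0+1$ elements each, followed by $N_0$ further indices. Let $J$ be their union, and call $i$ a \emph{link} if $i$ and $i+1$ both belong to $J$. Assign last poles along each interval as in (I) or (II).

\emph{Step 1: reduction of the identity.} In (\ref{star}) keep the variables $s_{i1}$ with $i\in J$, and send all the others to infinity by Lemma \ref{spect}. For the latter, $z_{ia}$ becomes $y_i$. Then apply $R_i$ for $i\in J$. Each $\sigma$ defines a map $\iota:J\to\{1,\dots,d\}$ by $\iota(i)=\sigma_i^{-1}(1)$, and all maps occur equally often. Dividing by $\prod_{i\in J}\tilde\phi(w_i)$, we obtain
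\begin{equation}\label{sol}
\sum_\iota F\bigl(\kappa^0+\kappa(\iota^{-1}(1)),\dots,\kappa^0+\kappa(\iota^{-1}(d));\kappa^0\bigr)\prod_jB_{\iota^{-1}(j)}=0,
\end{equation}
where
\[
\kappa^0=p(y),\qquad \kappa_k(I)=\sum_{i\in I}(z_i^k-y_i^k),\qquad
B_I=\frac{\Phi_I(z)\,K(y_I,z_I)}{\Phi_I(y)\prod_{i\in I}\tilde\phi(w_i)} .
\]
If $g=0$, this says $F_0(p(y))=0$, which is false. So $g\ge1$.

Introduce dummy variables $z_i$ for $i\notin J$, so that everything is a series in $y_1,v,w$. By Lemma \ref{kernel}(a), $B_I$ is a series in the ratios $z_i/y_j$ with $j\le i$, and $y_j/y_i$, $y_j/z_i$ with $j>i$. Each of these ratios is divisible by some $v_l$, except $y_{i+1}/z_i=w_i$. The ratio $y_{i+1}/z_i$ itself occurs only if both $i$ and $i+1$ lie in $I$, since otherwise the factor $\tilde\phi(w_i)$ is absent or cancels. So, unless $i,i+1\in I$, the coefficient of each monomial $v^f$ in $B_I$ has bounded degree in $w_i$.

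Call a series \emph{negligible} if, for each $f$, its coefficient of $v^f$ contains no monomials in which the exponents of $w_i$ at all links are sufficiently large. By the last paragraph, a term of (\ref{sol}) is negligible if $\iota(i)\ne\iota(i+1)$ for some link $i$. In the other terms $\iota$ is constant on each interval. If two intervals have the same image, the term vanishes by the minimality of $g$. The remaining terms are all equal. Hence
\begin{equation}\label{negl}
F_*\prod_{a=1}^gB_{J_a}\ \text{ is negligible},\qquad F_*=F_g\big|_{\kappa^0=p(y),\ \kappa^a=\kappa(J_a)} .
\end{equation}
The polynomial $F_*$ is nonzero, because the power sums that it involves are algebraically independent. Moreover, $\prod_aB_{J_a}$ equals
\[
\prod_aK(y_{J_a},z_{J_a})\prod_{\rm links}\tilde\phi(w_i)^{-1}
\]
times an element of $\C[w][[v]]$ which is $1$ at $v=0$.

\emph{Step 2: case (A).} A finite sum of products $\prod_{\rm links}f_i(w_i)$ is negligible exactly when it vanishes in the tensor product of the spaces $\C[[w_i]]/\C[w_i]$. Take a monomial $v^f$ of least total degree in $F_*$. By Lemma \ref{kernel}(b), its coefficient in (\ref{negl}) is a nonzero polynomial times $\prod_{\rm links}(\ell/\tilde\phi)(w_i)$. Under (A) the series $w^k\ell/\tilde\phi$, $k\ge0$, are linearly independent modulo polynomials. This is a contradiction.

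\emph{Step 3: case (B).} Now $\prod_aB_{J_a}=A/\prod_{\rm links}\delta(w_i)$ with $A\in\C[w][[v]]$. By the same criterion, every $v$-coefficient of $F_*A$ lies in the ideal generated by the $\delta(w_i)$ at the links. At each link impose the relation $w_i=w_0$ if $w_0\ne1$, and $(1-w_i)^2=0$ if $w_0=1$. Then $A$ becomes invertible, because $A|_{v=0}$ is proportional to $\prod_{\rm links}(\delta\ell/\tilde\phi)(w_i)$. Hence $F_*$ vanishes under these relations.

On the other hand, if $i'$ and $i''$ are the first and last elements of $J_a$, then
\[
\kappa_k(J_a)=z_{i''}^k-y_{i'}^k+\sum_{i'\le i<i''}(1-w_i^k)z_i^k .
\]
The $z_i$ remain independent variables. The last $N_0$ variables $y_i$ allow us to treat $\kappa^0$ as free. If $w_0\ne1$, the quantities $\kappa_k(J_a)$ with $k\le N_0$ are still algebraically independent, so $F_*\ne0$.

If $w_0=1$, put $\eta_i=1-w_i$. The sum above becomes $\sum_ik\eta_iz_i^k$. Take a nonzero component of $F_g$ which is multihomogeneous in $\kappa^1,\dots,\kappa^g$, of degrees $d_1,\dots,d_g$ with maximal sum. Consider the coefficient in $F_*$ of a product of distinct $\eta_i$, with $d_a$ of them taken from $J_a$. It is the complete polarization of that component, evaluated on the vectors $(kz_i^k)_{k\le N_0}$. These vectors span the whole space as $z_i$ varies, so the coefficient is nonzero. In both cases we have a contradiction.
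\end{proof}

\subsection{End of the proof of the Theorem}\label{send}

Let $\theta\ne1$, and let $r$ be balanced and not proportional to a function in (\ref{list}). We check that Proposition \ref{chain} applies to $r$ or to its dual.

Start with $\theta\notin\Z$, and suppose that $W$ has no poles. Looking far to the left in (\ref{W}), we see that each class modulo $\Z$ contains at least as many $b_l$ as $a_l$, hence equally many. So $W$ is rational, and therefore a polynomial. Its degree $m$ is at least $2$, since $r$ is not in (\ref{list}). After the duality (\ref{dual}) we then have
\begin{equation}\label{baxter}
W(c)=\prod_{l=1}^m\frac{\Gamma_q(c-u_l)}{\Gamma_q(c-u_l+\theta)},\qquad m\ge2 .
\end{equation}
This function has a pole at any $u_l$ of maximal real part. So two cases remain.

\emph{Case 1: $\theta\notin\Z$ and $W$ has a pole.} If a choice (I) exists, then (A) holds. Otherwise all poles of $W$ lie in one class $c_0+\Z$, and the last pole $c_0$ is simple. We make the choice (II) and may assume that $\ell/\chi$ is rational.

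We claim that $\ell$ is some $\chi_j$ times a polynomial. If $q<1$, then for large $k$ the coefficient of $w^k$ in $\ell$ is a convergent power series in $q^k$. So $\ell$ is meromorphic, with at most simple poles at $1,q^{-1},q^{-2},\dots$. Hence $\ell/\chi$ can only have simple poles at zeros of $\chi$, which gives the claim. If $q=1$, the coefficients of $\ell$ satisfy a two-term recurrence whose two coefficients are monic polynomials of the same degree. So $\ell$ solves a linear differential equation whose only finite singular points are $0$ and $1$. Hence $\ell/\chi$ can only have a pole at $1$, and the claim follows again.

Comparing coefficients, we see that for large $k$ the value $U(c_0+k)$ is a finite combination of the ratios $[1-\theta]_{k+j}/[1-\theta]_k$, $j\in\Z$, with coefficients polynomial in $k$. This is a rational function $V(k)$ with poles only in $\theta+\Z_{\ge0}$. We have $U(c_0+c)=V(c)$ identically. For $q<1$ this holds because both sides are meromorphic in $q^c$ near $0$. For $q=1$ their quotient has period one, and by Stirling's formula it tends to $1$ as $c\to+\infty$ along horizontal lines.

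The function $W_0$ is finite and nonzero on $c_0+\theta+\Z_{\ge0}$. So a pole of $V$ would give a pole of $W$ outside $c_0+\Z$. Hence $U$ is a polynomial. Its degree $m$ is positive, since $r$ is not in (\ref{list}). Write $U(c_0+k)=\sum_{j\le m}A_j[k+1-\theta]_j$ with $A_m\ne0$. Then
\[
\ell=\sum_{j\le m}A_j[1-\theta]_j\,\chi_j .
\]
Take $\delta=\tilde\phi/\chi_m=(1-w)(q^{1-\theta}w;q)_m$ and $w_0=q^{\theta-m}$. If $q<1$ then $w_0\ne1$, and if $q=1$ the root $w_0$ is multiple. The ratio $\chi_j/\chi_m$ vanishes at $w_0$ for $j<m$. So the value of $\delta\ell/\tilde\phi$ at $w_0$ is $A_m[1-\theta]_m\ne0$. By Lemma \ref{kernel}(d), condition (B) holds.

\emph{Case 2: $\theta\ge2$ is an integer and $W$ is (\ref{baxter}).} Take $\delta=\tilde\phi$ and $w_0=q^{\theta-1}$. By Lemma \ref{kernel}(c), condition (B) holds provided that $\ell(w_0)\ne0$. This is clear if a choice (I) exists.

Otherwise we may assume that $c_0=u_1$ and that all $u_1-u_l$ with $l>1$ are positive integers. Then $U(c_0+k)$ is a nonempty product of factors $1/[k+b]$ with $b>0$. Each factor is the $k$-th moment of the positive measure $x^{b-1}d_qx$ on $[0,1]$. Hence $U(c_0+k)=\int x^kd\mu(x)$ for a positive measure $\mu$ on $[0,1]$ which is not concentrated at $1$. Therefore
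\[
\ell(w_0)=\int\chi(xw_0)\,d\mu(x)=\int(x;q)_{\theta-1}\,d\mu(x)>0 .
\]

In both cases Propositions \ref{key} and \ref{chain} show that (i) fails. Together with Section \ref{sunbal}, this proves the Theorem. \qed

\subsection{Examples}

In these examples $q=1$.

\begin{example}[Two matrix arguments]
The hypergeometric series of two $n\times n$ matrices has the weight $r=\prod(c+a_l)/\bigl((c+n\theta)\prod(c+b_l)\bigr)$. Let $n$ be a generic complex number. The weight $1/(c+n\theta)$ gives the formal Harish-Chandra--Itzykson--Zuber integral. In the unitary case it is a KP tau-function. In the orthogonal and symplectic cases it satisfies no differential equation in our sense. For $\theta\ne1$ the same is true of every nonconstant polynomial weight. These are the series of $b$-deformed constellations of \cite{CD}, where $b=1/\theta-1$.
\end{example}

\begin{example}[Circular ensembles]
Let $Z_n$ be the average of $\exp\sum_k\bigl(t_kp_k(z)+\theta\beta_kp_k(z^{-1})\bigr)$ over the $n$-torus, with density proportional to $|\Delta(z)|^{2\theta}$. By the norm formula in \cite[VI.10]{Mac}, $Z_n$ agrees up to degree $n$ with $\tau_r$ for
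\[
r(c)=\frac{c+n\theta}{c+n\theta+1-\theta}.
\]
Suppose that one differential equation, with coefficients polynomial in $n$, holds for infinitely many $Z_n$. The coefficients of $\tau_r$ are rational in $n$, so the equation holds for $\tau_r$ with generic complex $n$. This weight belongs to (\ref{list}) exactly when $\theta-1\in\{0,1,-\theta\}$. Thus the Dyson index $2\theta$ must be $1$, $2$ or $4$.
\end{example}

\begin{example}[Double $b$-Hurwitz numbers]
The function $r=e^{\hbar c}$, with real $\hbar\ne0$, is not rational, but the proof applies to it. Each coefficient of (\ref{star}) has the form $\sum_kC_k(s)\prod W(s_{ia}+k_{ia})$, where the $C_k$ are rational and independent of $W$. The proof of Proposition \ref{key} shows that this sum vanishes at the lattice points of a translated open cone. Distinct exponentials are linearly independent over the rational functions there, so all $C_k=0$. Then (\ref{star}) holds for every $W$, contrary to Section \ref{sunbal}. Hence for $\theta\ne1$ the series of double $b$-Hurwitz numbers \cite{CD} satisfies no differential equation.
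\end{example}

\subsection{Series in one set of times}

The hypergeometric functions of one set of variables arise when $\beta$ is fixed, for instance at $(1,0,0,\dots)$ or at $\beta_k=1/\bigl(k(1-q^{k\theta})\bigr)$. Individual functions may then satisfy additional equations, as in \cite{BCD}. However, for $\theta\ne1$ no equation holds for all of them.

\begin{proposition}
Let $\theta\ne1$, and fix a numerical $\beta$ such that $P_\lambda(\beta)\ne0$ for all $\lambda$. No differential equation with coefficients in $\C[\bt]$ is satisfied by $\tau_r(\bt,\beta)$ for all weights $r$.
\end{proposition}

\begin{proof}
By duality assume $\theta\notin\Z$. Each Taylor coefficient of $\cP(\tau_r)$ is a polynomial in finitely many values of $r$. By interpolation, an equation valid for all weights is valid for all functions $r$ on the set of contents.

Fix $\lambda\ne\emptyset$. Put $\omega(c)=0$ on the set $\{\lambda_i-\theta(i-1):i\ge1\}$ and $\omega(c)=1$ elsewhere. For $r(c)=\epsilon^{\omega(c+1)-\omega(c)}$ we have $r_\mu=\epsilon^{E(\mu)-E(\emptyset)}$, where $E(\mu)=\sum_i\omega(\mu_i-\theta(i-1))$. The sequences $\mu_i-\theta(i-1)$ are strictly decreasing and any two of them agree for large $i$. So $E(\mu)=0$ only for $\mu=\lambda$. Letting $\epsilon\to0$ gives $\cP_d(Q_\lambda)=0$.

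Let $\lambda$ have $N$ parts. By (\ref{cauchy}), the coefficient of $h_\nu$ in $\partial^\mu Q_\lambda$ is the coefficient of $P_\lambda$ in $p_\mu\mon_\nu$. Fix integers $k_{ia}$ and apply $\prod_{i,a}\partial/\partial h_{\lambda_i-k_{ia}}$ to $\cP_d(Q_\lambda)$. Let $\lambda_N$ and all $\lambda_i-\lambda_{i+1}$ tend to infinity. As in Proposition \ref{key}, only the splittings indexed by $\sigma$ contribute. By Lemma \ref{known}(a), the limit is the coefficient of $z^k$ in the series (\ref{any}) with $F^0=F$. So that series vanishes, contrary to Lemma \ref{sep}.
\end{proof}

\section*{Conclusion}

A non-terminating Macdonald or Jack hypergeometric series in two sets of times either solves the whole KP hierarchy or solves no algebraic differential equation in $\bt$. The first alternative occurs only in the Schur case of \cite{OS} and for the weights (\ref{list}).

Two questions are not answered here. We have not treated equations which also involve derivatives in $\beta$ or shifts of the parameters of $r$, unless they imply an equation in $\bt$ alone, as the Toda hierarchy does. We have also not classified the individual weights which become integrable at special values of $\beta$.

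\begin{thebibliography}{99}

\bibitem{AvM} M.~Adler, P.~van Moerbeke, Hermitian, symmetric and symplectic random ensembles: PDEs for the distribution of the spectrum, Ann. of Math. 153 (2001); arXiv:math-ph/0009001.

\bibitem{BBD} H.~Ben Dali, V.~Bonzom, M.~Do{\l}\c{e}ga, Path operators and $(q,t)$-tau functions, arXiv:2506.06036.

\bibitem{BCD} V.~Bonzom, G.~Chapuy, M.~Do{\l}\c{e}ga, $b$-monotone Hurwitz numbers: Virasoro constraints, BKP hierarchy, and $O(N)$-BGW integral, arXiv:2109.01499.

\bibitem{BG} J.-E.~Bourgine, A.~Garbali, A $(q,t)$-deformation of the 2d Toda integrable hierarchy, arXiv:2308.16583.

\bibitem{CD} G.~Chapuy, M.~Do{\l}\c{e}ga, Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions, arXiv:2004.07824.

\bibitem{Ch} H.~Chen, A characterization of the Macdonald hypergeometric series ${}_r\Phi_s(x;q,t)$ and ${}_r\Phi_s(x,y;q,t)$ via $q$-difference equations, arXiv:2602.13495.

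\bibitem{Di} L.A.~Dickey, Soliton Equations and Hamiltonian Systems, 2nd ed., World Scientific, 2003.

\bibitem{Kan} J.~Kaneko, $q$-Selberg integrals and Macdonald polynomials, Ann. Sci. \'Ecole Norm. Sup. 29 (1996).

\bibitem{KMMM} S.~Kharchev, A.~Marshakov, A.~Mironov, A.~Morozov, Generalized Kazakov--Migdal--Kontsevich model: group theory aspects, Int. J. Mod. Phys. A 10 (1995).

\bibitem{KN} A.N.~Kirillov, M.~Noumi, $q$-difference raising operators for Macdonald polynomials and the integrality of transition coefficients, CRM Proc. Lecture Notes 22 (1999).

\bibitem{Mac} I.G.~Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{MacH} I.G.~Macdonald, Hypergeometric functions I, II, arXiv:1309.4568, arXiv:1309.5208.

\bibitem{NSa} M.~Noumi, A.~Sano, An infinite family of higher-order difference operators that commute with Ruijsenaars operators of type $A$, arXiv:2012.03135.

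\bibitem{NSh} M.~Noumi, J.~Shiraishi, A direct approach to the bispectral problem for the Ruijsenaars--Macdonald $q$-difference operators, arXiv:1206.5364.

\bibitem{OS} A.Yu.~Orlov, D.M.~Scherbin, Multivariate hypergeometric functions as tau functions of Toda lattice and Kadomtsev--Petviashvili equation, arXiv:math-ph/0003011.

\bibitem{Si} C.D.~Sinclair, The Hirota identity for hyperpfaffian $\tau$-functions in charge-$L$ ensembles, arXiv:2603.25866.

\bibitem{vdL} J.~van de Leur, Matrix integrals and the geometry of spinors, J. Nonlinear Math. Phys. 8 (2001).

\bibitem{War} S.O.~Warnaar, Bisymmetric functions, Macdonald polynomials and $\mathfrak{sl}_3$ basic hypergeometric series, arXiv:math/0511333.

\end{thebibliography}

\end{document}
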